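\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,titlesec}
\titleformat{\section}[block]{\normalfont\normalsize\scshape\centering}{\thesection.}{0.5em}{}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pois}{Pois}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathrm F}
\newcommand{\dto}{\Rightarrow}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{Sharp Gaussian Rates and All Character Laws\\for Randomized Symmetric-Group Representations}
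\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Take a $d$-dimensional real orthogonal representation $\rho$ of $S_n$, a uniform permutation $\sigma$, and an independent Haar-orthogonal matrix $O$. The statistic $\Tr(AO\rho(\sigma)O^T)$ is a multiple of the character plus a centered fluctuation. We show that the total variation distance from this fluctuation to its Gaussian approximation, maximized over normalized tests $A$, has exact order $r(\rho)/d+r(\rho\otimes\rho)/d^2$, where $r$ counts irreducible summands. We then prove that every irreducible character satisfies $\Pp(\chi^\lambda(\sigma)\ne0)\ll k^{-\delta}(1+\log k)^{-3/2}$, where $k=n-\max(\lambda_1,\lambda_1')\ge1$ and $\delta=0.08607\ldots$ is the Erd\H os--Tenenbaum--Ford constant. Hooks and two-row diagrams attain this bound. We deduce that a sequence of irreducible characters converges in distribution if and only if $k\to\infty$ or the diagram stabilizes outside its first row or first column, and we identify the limit in each case. For reducible representations, every law on the integers is a character limit. These results sharpen the Gaussian criterion of Guo and complete the answer to a question of Tsou.
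\end{abstract}

\section{Introduction}

When a representation matrix is written in a random orthonormal basis, a linear statistic of its entries has two sources of randomness. The basis produces a fluctuation that is usually close to Gaussian, and the group element contributes a multiple of the character. We want to know how accurate the Gaussian approximation is, and which laws the character can have, without assuming anything about the Young diagrams.

Tsou \cite[Theorem~3.2]{Tsou} obtained a Poisson-plus-Gaussian limit for permutation matrices, and asked in his Remark~3.2 about other representations of $S_n$. Guo \cite{Guo} recently found a criterion for the Gaussian limit, without a rate, and computed the character law for three families of diagrams. The remaining diagrams, among them growing hooks and two-row diagrams with two long rows, were left open there.

Let $\rho:S_n\to\mathrm O(d)$ have character $\chi$. Let $\sigma$ be uniform on $S_n$, let $O$ be Haar on $\mathrm O(d)$, and let $G\sim N(0,1)$, all independent. A \emph{test} is a deterministic real $d\times d$ matrix $A$ with $\|A\|_\F^2=\Tr AA^T=d$. Put $s=\Tr A/d$, and define $T$ and $X$ by
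\[
 T=\Tr(AO\rho(\sigma)O^T)=s\chi(\sigma)+X.
\]
We measure the Gaussian error by
\[
 \Delta(\rho)=\sup_A\,\tv\bigl(X,\sqrt{1-s^2}\,G\bigr).
\]
Write $r(\rho)$ for the number of irreducible summands of $\rho$, and $t(\rho)$ for the number that are trivial or sign, both counted with multiplicity. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute unless we say otherwise.

Guo \cite[Theorem~A]{Guo} proves that, as $n,d\to\infty$, the fluctuation $X$ has the expected Gaussian limit for all tests exactly when $t(\rho)/d\to0$. Our first result finds the order of the error for every representation.

\begin{mainthm}[Theorem~\ref{thm:rate}]\label{thm:A}
For every real orthogonal representation $\rho$ of $S_n$ of dimension $d\ge2$,
\[
 \Delta(\rho)\asymp\frac{r(\rho)}d+\frac{r(\rho\otimes\rho)}{d^2}.
\]
In particular, $t(\rho)/d\ll\Delta(\rho)\ll t(\rho)/d+1/n$.
\end{mainthm}

For the character term, call $k(\lambda)=n-\max(\lambda_1,\lambda_1')$ the \emph{level} of $\lambda\vdash n$, where $\lambda'$ is the transpose. Put
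\[
 \delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots,\qquad
 \phi(x)=x^{-\delta}(1+\log x)^{-3/2}\quad(x\ge1),
\]
and set $\phi=1$ on $[0,1]$. The second result says that a large level alone forces the character to vanish almost everywhere.

\begin{mainthm}[Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:B}
For every $n$ and every $\lambda\vdash n$,
\[
 \Pp\bigl(\chi^\lambda(\sigma)\ne0\bigr)\ll\phi(k(\lambda)).
\]
For $\lambda=(n-k,k)$ and $\lambda=(n-k,1^k)$, this probability is $\asymp\phi(k)$ throughout the range $1\le k\le n/2$.
\end{mainthm}

To describe the limits, write $\mu[n]=(n-|\mu|,\mu_1,\mu_2,\ldots)$, and let $q_\mu$ be the classical polynomial that expresses $\chi^{\mu[n]}$ in terms of the cycle counts; see \eqref{eq:charlier}. Let $P=(P_1,P_2,\ldots)$ with $P_j\sim\Pois(1/j)$, and let $\varepsilon$ be a uniform sign. These variables and $G$ are independent. We add a subscript $n$ when considering sequences.

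\begin{mainthm}[Theorems~\ref{thm:classification} and~\ref{thm:all-laws}]\label{thm:C}
For $\lambda_n\vdash n$, the sequence $\chi^{\lambda_n}(\sigma_n)$ converges in distribution if and only if one of the following holds, with the indicated limit $\Xi$:
\begin{equation}\label{eq:alternatives}
\begin{array}{l|c}
 \text{Condition}&\Xi\\ \hline
 \lambda_n=\mu[n]\text{ eventually, for a fixed }\mu&q_\mu(P)\\
 \lambda_n=(\mu[n])'\text{ eventually, for a fixed }\mu&\varepsilon q_\mu(P)\\
 k(\lambda_n)\to\infty&0
\end{array}
\end{equation}
All these limit laws are distinct. For arbitrary real representations with $d_n\to\infty$, the possible limits of $\chi_n(\sigma_n)$ are exactly the probability laws on $\Z$.
\end{mainthm}

By \cite[Theorem~B]{Guo}, if $d_n\to\infty$ and $s_n\to s$, then
\begin{equation}\label{eq:transfer}
 \chi_n(\sigma_n)\dto\Xi\quad\text{implies}\quad
 T_n\dto s\Xi+\sqrt{1-s^2}\,G,
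\end{equation}
with $G$ independent of $\Xi$. Theorem~\ref{thm:C} therefore answers Tsou's question for every irreducible sequence. It also shows that integrality is the only restriction on $\Xi$ in the reducible case.

The proofs run as follows. For Theorem~\ref{thm:A}, we integrate by parts on the orthogonal group and apply Stein's equation three times. This leaves only averages of the character at $\sigma$, $\sigma^2$ and $\sigma^3$. Two explicit tests give the lower bound. For Theorem~\ref{thm:B}, Giambelli's determinant shows that a nonzero character value requires invariant sets of prescribed sizes. The determinant has many terms, but its large minors are so rarely nonzero that only a constant factor is lost. For Theorem~\ref{thm:C}, we recover $\mu$ from the far tail of the law of $q_\mu(P)$. We obtain arbitrary laws by interpolating functions of the longest cycle with virtual characters.

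Several ingredients come from earlier work. Stein's method for eigenfunctions of a Laplacian is due to Meckes \cite{MeckesEigen}. Meckes--Meckes \cite[Theorem~1]{MM} treat $\Tr(AOBO^T)$ for symmetric $A$ and $B$; for traceless symmetric orthogonal $B$, their bound is $O(d^{-1/2})$ at the worst test. We take the idea of iterating Stein's equation from Nourdin--Peccati \cite{NP}. The function $\phi$ comes from the theorem of Eberhard--Ford--Green \cite{EFG} on invariant sets, which sharpened a bound of \L uczak--Pyber \cite{LP}. Green--Sawhney \cite{GS} have since found an asymptotic formula for the limiting probability as $n\to\infty$. Our lower bound in Theorem~\ref{thm:B} adapts the construction in \cite{EFG,Ford2} and Ford's use of isolated divisors \cite{Ford1}.

The closest results on zeros that we know are those of Miller \cite{Miller} and Guo \cite[Proposition~3.8]{Guo}. Miller shows that $\chi^\lambda(\sigma)=0$ with probability tending to one when $\lambda$ is also chosen uniformly. Guo shows this when $\lambda_1+\lambda_1'=o(n)$, and also computes the first two limits in \eqref{eq:alternatives}. We go beyond \cite{Guo} in three ways.
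\begin{enumerate}
\item[(i)] \emph{An exact rate.} Weak convergence is replaced by a two-sided total variation estimate at every $n$.
\item[(ii)] \emph{All diagrams.} The hypothesis $\lambda_1+\lambda_1'=o(n)$, which means $k=n-o(n)$, is replaced by the necessary condition $k\to\infty$.
\item[(iii)] \emph{A converse in distribution.} In \cite[Proposition~3.2]{Guo}, stabilization of the diagram follows from an identity valid at every permutation. Here a nonzero distributional limit suffices.
\end{enumerate}
Section~\ref{sec:gaussian} treats the fluctuation, Section~\ref{sec:zeros} the zeros of characters, and Section~\ref{sec:laws} the limit laws. We close with examples and the questions that remain.

\section{Gaussian rates and the number of constituents}\label{sec:gaussian}

We begin with any random $Q\in\mathrm O(N)$, $N\ge2$, independent of the Haar matrix $O$. Put $M=OQO^T$ and $\tau_j=N^{-1}\Tr Q^j$. In this section $A$ is traceless, $\|A\|_\F^2=N$, and $X=\Tr(AM)$. Let $\Delta(Q)$ be the supremum of $\tv(X,G)$ over these $A$. For $Q=\rho(\sigma)$ this equals $\Delta(\rho)$, since a test with $|s|<1$ can be replaced by $(A-sI)/\sqrt{1-s^2}$, and a test with $|s|=1$ has no fluctuation.

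Write $\Ee_O$ and $\Var_O$ for the mean and variance given $Q$, and put $m_j=\Ee_OX^j$. Let $A_s$ and $A_a$ be the symmetric and skew-symmetric parts of $A$.

\begin{lemma}\label{lem:moments}
For large $N$, there are $x\in[0,1]$ and $|\kappa|\le2N^{-1/2}$, depending only on $A$, such that
\[
 m_2=1+(2x-1)\tau_2-2x\tau_1^2+O(N^{-1}),\qquad
 m_3=\kappa\tau_3+O(N^{-1/2}|\tau_1|+N^{-1}).
\]
\end{lemma}

\begin{proof}
With $x=\|A_s\|_\F^2/N$, the variance formula \cite[Proposition~2.1]{Guo} reads
\[
 m_2=x\frac{N^2(1+\tau_2-2\tau_1^2)}{(N-1)(N+2)}+(1-x)\frac{N(1-\tau_2)}{N-1},
\]
which gives the first estimate.

Next put $B=Q-\tau_1I$, so that $X=\Tr(AOBO^T)$. Both $A$ and $B$ are traceless, and $B$ has operator norm at most $2$. Under these conditions, \cite[Lemma~2.6]{Guo} says that each fixed moment changes by $O(N^{-1})$ when $O$ is replaced by a matrix of independent $N(0,1/N)$ entries. The new statistic is a standard Gaussian quadratic form with traceless matrix $H=(B^T\otimes A+B\otimes A^T)/(2N)$. Its third moment is
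\[
 8\Tr H^3=N^{-3}\bigl(2\Tr A^3\Tr B^3+6\Tr(A^2A^T)\Tr(B^2B^T)\bigr).
\]
The two traces involving $A$ are at most $N^{3/2}$ in absolute value. Also $N^{-1}\Tr B^3=\tau_3+O(|\tau_1|)$ and $N^{-1}\Tr(B^2B^T)=O(|\tau_1|)$. Take $\kappa=2N^{-2}\Tr A^3$.
\end{proof}

\begin{lemma}\label{lem:derivation}
For $N\ge7$ and each value of $Q$, there is a smooth vector field $D$ on $\mathrm O(N)$ such that
\begin{equation}\label{eq:parts}
 \Ee_O[XF]=\Ee_O[DF]\qquad\text{for all }F\in C^1(\mathrm O(N)).
\end{equation}
Moreover $\Ee_ODX=m_2$, $\Ee_OD^2X=m_3/2$, and $\Var_O(D^jX)\ll N^{-j}$ for $j=1,2$.
\end{lemma}

\begin{proof}
For $a<b$, let $K_{ab}=E_{ab}-E_{ba}$, where $E_{ab}$ is a matrix unit. Let $\partial_{ab}$ be differentiation along $u\mapsto e^{uK_{ab}}O$, so that $\partial_{ab}M=[K_{ab},M]$. For any matrix $Y$ we have $\sum_{a<b}K_{ab}YK_{ab}=Y^T-(\Tr Y)I$. Hence
\[
 \sum_{a<b}\partial_{ab}^2M=-2(N-1)M-2M^T+2(\Tr M)I.
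\]
Put $\widehat A=A_s/(2N)+A_a/(2(N-2))$ and $\widehat X=\Tr(\widehat AM)$. Then $\sum\partial_{ab}^2\widehat X=-X$. Integration by parts gives \eqref{eq:parts} with $D=\sum(\partial_{ab}\widehat X)\partial_{ab}$. In particular $\Ee_ODX=m_2$, and
\[
 \Ee_OD^2X=\Ee_O[X\,DX]=\tfrac12\Ee_OD(X^2)=\tfrac12m_3.
\]

For the variances, note that $DM=[\Omega,M]$ and $DM^T=[\Omega,M^T]$, where $\Omega=[M,\widehat A]^T-[M,\widehat A]$. Thus $D^jX$ is a signed sum of $O(1)$ traces of products. Each product has one factor $A$, has $j$ factors from $\{\widehat A,\widehat A^T\}$, and has $j+1$ factors from $\{M,M^T\}$. It follows that $\partial_{ab}D^jX=\Tr(K_{ab}Y_j)$, where $Y_j$ does not depend on $a,b$ and is a signed sum of $O(1)$ such products. Since $\|\widehat A\|_\F\le N^{-1/2}$ and $M$ is orthogonal,
\[
 \sum_{a<b}(\partial_{ab}D^jX)^2\le2\|Y_j\|_\F^2\ll N^{1-j}.
\]
Each component of $\mathrm O(N)$ satisfies the Poincar\'e inequality $\Var F\ll N^{-1}\Ee\sum(\partial_{ab}F)^2$, a consequence of \cite[Theorem~5.16]{MeckesBook}. It remains to see that $D^jX$ has the same mean on both components. It is a polynomial of degree at most $6<N$ in the entries of $O$. Each monomial omits some row, and changing the sign of that row exchanges the components without changing the monomial.
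\end{proof}

\begin{proposition}\label{prop:haar-upper}
We have $\Delta(Q)\ll\eta$, where
\[
 \eta=|\Ee\tau_2|+\Ee\tau_1^2+\Ee\tau_2^2+N^{-1/2}|\Ee\tau_3|+N^{-1}.
\]
\end{proposition}

\begin{proof}
We may assume that $N$ is large. Put $Z=1-DX$. The two lemmas, together with $N^{-1/2}|\tau_1|\le\tau_1^2+N^{-1}$, give
\begin{equation}\label{eq:small}
 |\Ee Z|+\Ee Z^2+|\Ee m_3|+\Ee m_3^2+\Ee|D^2X-m_3/2|\ll\eta.
\end{equation}
For bounded continuous $h$, Stein's equation $f'(x)-xf(x)=h(x)-\Ee h(G)$ has a $C^1$ solution $f=\mathcal Sh$ with $\|f\|_\infty+\|f'\|_\infty\ll\|h\|_\infty$ \cite[Lemma~2.4]{CGS}. Applying \eqref{eq:parts} to $f(X)F$ and averaging over $Q$, we obtain
\begin{equation}\label{eq:stein}
 \Ee[h(X)F]=\Ee h(G)\,\Ee F+\Ee[f'(X)ZF]-\Ee[f(X)DF].
\end{equation}
Now let $|h|\le1$, and put $f_1=\mathcal Sh$, $f_2=\mathcal S(f_1')$ and $f_3=\mathcal Sf_2$. Use \eqref{eq:stein} with $F=1$, $F=Z$ and $F=m_3$, noting that $Dm_3=0$:
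\begin{align*}
 \Ee h(X)-\Ee h(G)&=\Ee[f_1'(X)Z],\\
 \Ee[f_1'(X)Z]&=\Ee f_1'(G)\,\Ee Z+\Ee[f_2'(X)Z^2]+\Ee[f_2(X)D^2X],\\
 \Ee[f_2(X)m_3]&=\Ee f_2(G)\,\Ee m_3+\Ee[f_3'(X)Zm_3].
\end{align*}
The third line is $O(\eta)$ by \eqref{eq:small} and Cauchy--Schwarz. In the second line, replacing $D^2X$ by $m_3/2$ costs $O(\eta)$, so that line is $O(\eta)$ too. Taking the supremum over $h$ in the first line proves the bound.
\end{proof}

Applied to a deterministic $Q$, the proposition also gives a rate in the conditional limit theorem of \cite{Guo}. For the lower bound we need only two entries of $M$.

\begin{proposition}\label{prop:haar-lower}
If $\Ee\tau_2\ge0$, then $\Delta(Q)\gg\Ee\tau_2+\Ee\tau_2^2+N^{-1}$.
\end{proposition}

\begin{proof}
Since $|X|\le N$, we have $\Delta(Q)\ge\Pp(|G|>N)$. We may therefore assume that $N$ is large. Let $Y$ be $\sqrt N$ times a coordinate of a uniform unit vector in $\mathbb R^{N-1}$. Then $\tv(Y,G)\ll1/N$ by \cite{DF} and a rescaling. Uniformly for $|y|\le3$, the density of $Y$ is
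\[
 \frac{\Gamma(\frac{N-1}2)}{\sqrt{\pi N}\,\Gamma(\frac{N-2}2)}
 \Bigl(1-\frac{y^2}N\Bigr)^{(N-4)/2}
 =\frac{e^{-y^2/2}}{\sqrt{2\pi}}\Bigl(1-\frac{y^4-8y^2+5}{4N}+O(N^{-2})\Bigr).
\]
The polynomial $y^4-8y^2+5$ has Gaussian mean zero and is positive for $|y|>3$. Hence $\Pp(|Y|\le3)-\Pp(|G|\le3)\gg1/N$.

Let $o_1,o_2$ be the first two rows of $O$, written as columns. Given $Q$ and $o_1$, the vector $o_2$ is uniform on the unit sphere of $o_1^\perp$. The test $\sqrt NE_{21}$ gives $X=\sqrt N\langle Q^To_1,o_2\rangle$. This has the law of $Y$ times an independent factor in $[0,1]$. Thus $\Pp(|X|\le3)\ge\Pp(|Y|\le3)$, and $\Delta(Q)\gg1/N$.

The test $\sqrt{N/2}\,(E_{21}-E_{12})$ gives $X=\sqrt{N/2}\,\langle(Q^T-Q)o_1,o_2\rangle$. The vector $(Q^T-Q)o_1$ lies in $o_1^\perp$ and has squared length $2(1-w)$, where $w=o_1^TQ^2o_1$. So $X$ has the law of $\sqrt{1-w}\,Y$, with independent factors. Since $\Ee_Ow=\tau_2$ and $e^w\ge1+w+w^2/3$ for $w\ge-1$,
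\begin{align*}
 2\Delta(Q)\ge\Ee\cos(\sqrt2X)-\Ee\cos(\sqrt2G)
 &=e^{-1}(\Ee e^w-1)+O(N^{-1})\\
 &\ge e^{-1}\bigl(\Ee\tau_2+\tfrac13\Ee\tau_2^2\bigr)-O(N^{-1}).
\end{align*}
The error term is $O(\Delta(Q))$ by the first test.
\end{proof}

We now specialize to representations. The average $\Ee\chi^\lambda(\sigma^q)$ is the multiplicity of $\chi^\lambda$ in the function that counts $q$th roots, and is nonnegative \cite{Scharf}. M\"uller and Schlage-Puchta \cite[Theorem~B(iii)]{MSP} prove that it is at most $(f^\lambda)^{1-2/q+\gamma}$ for fixed $q\ge2$, fixed $\gamma>0$ and all large $n$, where $f^\lambda=\chi^\lambda(1)$. Taking $q=3$ and $\gamma=1/6$, and absorbing small $n$ into the constant, we get
\begin{equation}\label{eq:cubes}
 |\Ee\chi^\lambda(\sigma^3)|\ll(f^\lambda)^{1/2}.
\end{equation}

\begin{theorem}[The exact Gaussian rate]\label{thm:rate}
For $\rho:S_n\to\mathrm O(d)$ with $d\ge2$,
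\[
 \frac{t(\rho)}d\ll\Delta(\rho)\asymp\frac{r(\rho)}d+\frac{r(\rho\otimes\rho)}{d^2}\ll\frac{t(\rho)}d+\frac1n.
\]
\end{theorem}

\begin{proof}
Take $Q=\rho(\sigma)$ and $N=d$. As in \cite{Guo}, apply the Frobenius--Schur identity $\Ee\chi^\lambda(\sigma^2)=1$ to the summands of $\rho$ and $\rho\otimes\rho$, and use character orthogonality. This gives
\[
 \Ee\tau_2=\frac{r(\rho)}d,\qquad
 \Ee\tau_2^2=\frac{r(\rho\otimes\rho)}{d^2},\qquad
 \Ee\tau_1^2\le\frac{r(\rho)^2}{d^2}\le\frac{r(\rho)}d.
\]
Each summand has dimension at most $d$, so \eqref{eq:cubes} gives $d^{-1/2}|\Ee\tau_3|\ll r(\rho)/d$. The two propositions now match. The first inequality of the theorem follows from $t\le r$. The last is trivial for $n<5$. For $n\ge5$ it follows from the bounds $r(\rho)/d\le t(\rho)/d+1/(n-1)$ and $\Ee\tau_2^2\le2\Ee\tau_1^2+1/(n-1)$ of \cite[Propositions~2.13 and~2.14]{Guo}.
\end{proof}

\section{Zeros of irreducible characters}\label{sec:zeros}

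For a class function $f$ on a symmetric group, let $v(f)$ be the proportion of permutations at which $f\ne0$, and put $v(\lambda)=v(\chi^\lambda)$. Transposition multiplies a character by the sign, so $v(\lambda')=v(\lambda)$.

Let $i(n,k)$ be the proportion of permutations in $S_n$ with an invariant set of size $k$. By \cite[Theorem~1.1]{EFG},
\begin{equation}\label{eq:EFG}
 i(n,k)\asymp\phi(\min(k,n-k))\qquad(0\le k\le n).
\end{equation}
The function $\phi$ is nonincreasing and satisfies $\phi(xy)\ge\phi(x)\phi(y)$ for $x,y\ge1$. Hence
\begin{equation}\label{eq:phi}
 \phi(x/y)\le\phi(x)/\phi(y)\ll y^{1/2}\phi(x)\qquad(x\ge0,\ y\ge1).
\end{equation}
We will also use that the expected number of ordered tuples of distinct cycles with lengths $\ell_1,\ldots,\ell_j$ is at most $1/(\ell_1\cdots\ell_j)$.

For class functions $f$ on $S_a$ and $g$ on $S_b$, the induction product is
\[
 (f\circ g)(\sigma)=\sum_Uf(\sigma|_U)\,g(\sigma|_{U^c})\qquad(\sigma\in S_{a+b}),
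\]
where $U$ ranges over the invariant sets of size $a$. It corresponds to multiplication of symmetric functions \cite[Section~I.7]{Macdonald}.

\begin{lemma}\label{lem:product}
We have $v(f\circ g)\le v(f)v(g)$ and $v(f\circ g)\ll\phi(\min(a,b))$.
\end{lemma}

\begin{proof}
A given $a$-set is invariant with probability $\binom{a+b}a^{-1}$. On that event the two restrictions are independent and uniform. A union bound gives the first inequality. The second follows from \eqref{eq:EFG}, because a nonzero value requires an invariant $a$-set.
\end{proof}

Hooks need a separate argument. The exterior-power and subset descriptions of hook and two-row characters give the standard formulas
\begin{equation}\label{eq:generating}
\begin{aligned}
 \chi^{(n-k,1^k)}(\sigma)&=(-1)^k[z^k]\,(1-z)^{-1}\prod_c(1-z^{|c|}),\\
 \chi^{(n-k,k)}(\sigma)&=[z^k]\,(1-z)\prod_c(1+z^{|c|}),
\end{aligned}
\end{equation}
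where $c$ runs over the cycles of $\sigma$. Write $(a\mid b)$ for the hook $(a+1,1^b)$.

\begin{lemma}\label{lem:hook}
For $a,b\ge0$, we have $v((a\mid b))\ll\phi(\min(a,b))$.
\end{lemma}

\begin{proof}
Let $n=a+b+1$, and suppose that the character is nonzero at $\sigma$. Choose a shortest cycle, of length $j$, and let $\pi$ be the permutation of the other $n-j$ points. Then $\pi$ has no cycle shorter than $j$. Since $(1-z^j)/(1-z)=1+\cdots+z^{j-1}$, formula \eqref{eq:generating} shows that $\pi$ has an invariant set of size $b-e$ for some $0\le e\le j-1$. Let $w_j$ be the proportion of $S_{n-j}$ with these two properties. Summing over the chosen cycle gives
\[
 v((a\mid b))\le\sum_{j=1}^nw_j/j.
\]

Let $\mathcal E_j\subseteq S_{n-1}$ consist of the permutations that have an invariant $b$-set and whose cycles shorter than $j$ cover exactly $j-1$ points. We construct elements of $\mathcal E_j$ as follows. Choose $j-1$ points. On their complement, place a permutation $\pi$ counted by $w_j$, and fix an admissible $e=e(\pi)$. On the chosen points, place any permutation with an invariant $e$-set. Different choices give different elements, so
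\[
 \Pp(\mathcal E_j)\ge w_j\min_e i(j-1,e)\gg w_j\phi(j)\gg w_jj^{-1/2}.
\]
If $j<j'<2j$, then $\mathcal E_j$ and $\mathcal E_{j'}$ are disjoint. Indeed, in a common element the cycles with lengths in $[j,j')$ would cover $j'-j$ points, and $0<j'-j<j$. Consequently
\[
 \sum_{J\le j<2J}w_j/j\ll J^{-1/2}\,i(a+b,b).
\]
Sum over $J=1,2,4,\ldots$ and apply \eqref{eq:EFG}.
\end{proof}

A general diagram has Frobenius coordinates $\lambda=(a_1,\ldots,a_m\mid b_1,\ldots,b_m)$. Here the \emph{rank} $m$ is the number of diagonal boxes, $a_i=\lambda_i-i$, and $b_i=\lambda_i'-i$. Giambelli's formula \cite[Example~I.3.9]{Macdonald} states that
\begin{equation}\label{eq:giambelli}
 \chi^\lambda=\det(H_{ij})_{i,j=1}^m,\qquad H_{ij}=\chi^{(a_i\mid b_j)},
\end{equation}
with multiplication given by $\circ$. By the same formula, each $l\times l$ minor is the irreducible character of a diagram of rank $l$. This allows an induction on the rank.

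\begin{theorem}[Uniform vanishing]\label{thm:upper}
Every partition $\lambda$ satisfies $v(\lambda)\ll\phi(k(\lambda))$.
\end{theorem}

\begin{proof}
Let $\eta_m\le1$ be the supremum of $v$ over all diagrams of rank $m$, with $\eta_0=1$. Rank one is covered by Lemma~\ref{lem:hook}. Let $\lambda$ have rank $m\ge2$ and level $k$, and transpose if necessary so that $a_1\ge b_1$. With $R=\max(a_2,b_1)$,
\[
 k=n-a_1-1=b_1+\sum_{i=2}^m(a_i+b_i+1)\le2mR.
\]

If $R=a_2$, expand \eqref{eq:giambelli} along its first two rows. Each term is $\pm H_{1j}\circ H_{2j'}$ times a minor of size $m-2$. Both hooks have more than $R$ boxes, so $v(H_{1j}\circ H_{2j'})\ll\phi(R)$ by Lemma~\ref{lem:product}.

If $R=b_1$, expand along the first row and the first column. One term is $H_{11}$ times a minor of size $m-1$, and $v(H_{11})\ll\phi(R)$ by Lemma~\ref{lem:hook}. Each other term is $\pm H_{1j}\circ H_{i1}$ times a minor of size $m-2$, and again both hooks have more than $R$ boxes.

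In either case there are at most $m^2$ terms. Since $v(f+g)\le v(f)+v(g)$, Lemma~\ref{lem:product} and \eqref{eq:phi} give an absolute constant $C$ such that
\begin{equation}\label{eq:recursion}
 v(\lambda)\le Cm^3\phi(k)\max(\eta_{m-1},\eta_{m-2}).
\end{equation}
It now suffices to prove $\eta_m\ll2^{-m}$.

For this we need a second estimate. If $\chi^\lambda(\sigma)\ne0$, some term in the full expansion of \eqref{eq:giambelli} is nonzero at $\sigma$. The points then split into $m$ nonempty invariant sets, the first of size at least $a_1+1=n-k$. So $\sigma$ has at least $m-1$ cycles of length at most $k$, and
\begin{equation}\label{eq:many-cycles}
 v(\lambda)\le\frac{(1+\log k)^{m-1}}{(m-1)!}.
\end{equation}
Choose $K$ so that $K2^{-m}\ge1$ for $m\le4C+1$, and so that $(1+50\log m)^{m-1}/(m-1)!\le K2^{-m}$ for all $m\ge2$. We show $\eta_m\le K2^{-m}$ by induction, and may assume $m>4C+1$. If $k\le m^{50}$, use \eqref{eq:many-cycles}. If $k>m^{50}$, then $\phi(k)\le m^{-4}$ because $50\delta>4$. In that case \eqref{eq:recursion} gives $v(\lambda)\le(4C/m)K2^{-m}\le K2^{-m}$.
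\end{proof}

We turn to sharpness. An invariant $k$-set does not by itself give a nonzero value, because the terms in \eqref{eq:generating} can cancel. We will construct enough permutations for which they do not. The following lemma controls how their short cycles are spread over dyadic intervals.

\begin{lemma}\label{lem:boxes}
Place $m$ balls independently and uniformly in $m$ boxes, and let $b_i$ be the number in box $i$. Put
\[
 \Sigma=\sum_{i=1}^m2^{b_1+\cdots+b_i-i},\qquad W=\sum_{i=1}^mb_i2^{i-m}.
\]
There is an absolute positive integer $K$ such that $\Pp(\Sigma\le K,\ W\le16)\ge1/(2m)$.
\end{lemma}

\begin{proof}
We start with the cyclic averaging of \cite{Ford2}. Let $y_j$ be the $j$th term of $\Sigma$, so that $y_m=1$. Rotating the boxes by $j$ places preserves their law and changes $\Sigma$ to $\Sigma/y_j$. Averaging over $j$ gives $\Ee\Sigma^{-1}=1/m$.

Moving one ball changes $\Sigma$ by a factor of at most two. Therefore
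\[
 \Ee[b_i\Sigma^{-1}]=\Ee[\Sigma^{-1}\mid\text{ball $1$ is in box $i$}]\le2/m.
\]
It follows that $\Ee[W\Sigma^{-1}]\le4/m$, and so $\Ee[\Sigma^{-1};W>16]\le1/(4m)$.

Realize the balls as uniform points of $[0,1]$, with order statistics $\xi_1\le\cdots\le\xi_m$. By \cite[Lemma~4.1]{Ford2}, for $u\ge0$ the probability that $\xi_j\ge(j-u)/m$ for all $j$ is $O((u+1)^3/m)$. If $\Sigma\le2^h$, then $b_1+\cdots+b_i\le i+h$ for all $i$, so this event occurs with $u=h+1$. Thus, for $K=2^{h_0}$,
\[
 \Ee[\Sigma^{-1};\Sigma>K]\ll\frac1m\sum_{h>h_0}2^{-h}(h+2)^3.
\]
The left side is at most $1/(4m)$ for a large absolute $h_0$. Hence $\Ee[\Sigma^{-1};\Sigma\le K,W\le16]\ge1/(2m)$, and the result follows because $\Sigma\ge1$.
\end{proof}

\begin{theorem}[Sharpness]\label{thm:lower}
If $1\le k\le n/2$ and $\lambda$ is $(n-k,k)$ or $(n-k,1^k)$, then $v(\lambda)\asymp\phi(k)$.
\end{theorem}

\begin{proof}
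The level is $k$ or $k-1$, so only the lower bound is needed. For fixed $k$, write $\lambda=\mu[n]$. Then $v(\lambda)$ is positive for every $n$, and it tends to $\Pp(q_\mu(P)\ne0)>0$ by the fixed-tail limit \cite[Proposition~3.6]{Guo}. We may therefore assume that $k$ is large.

Let $J=24K$, with $K$ from Lemma~\ref{lem:boxes}, and let $m$ be the largest even integer with $64J2^m\le k$. For $1\le i\le m$, put $\mathcal D_i=\Z\cap[J2^{i-1},J2^i)$ and $h_i=\sum_{\ell\in\mathcal D_i}1/\ell\ge\log2$. Call $b=(b_1,\ldots,b_m)$ \emph{good} if its entries are nonnegative integers with sum $m$, $\Sigma\le K$ and $W\le16$.

Fix a good $b$. Choose $\ell_1,\ldots,\ell_m$ independently, the first $b_1$ from $\mathcal D_1$, the next $b_2$ from $\mathcal D_2$, and so on, giving $\ell\in\mathcal D_i$ probability $1/(h_i\ell)$. Their sum $L$ is at most $J2^mW\le k/4$. For $I\subseteq\{1,\ldots,m\}$, write $\ell_I=\sum_{j\in I}\ell_j$. Call $I$ \emph{isolated} if
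\[
 \ell_I-\ell_{I'}\notin\{0,\ 2,\ 2k-n+1,\ 2k-n-1\}\qquad\text{for all }I'\ne I.
\]
There are $2^{j-1}$ sets $I'$ with $\max(I\triangle I')=j$. For each, once the other lengths are fixed, at most four values of $\ell_j$ are forbidden. So $I$ fails to be isolated with probability at most
\[
 \sum_{i=1}^m\frac{4\cdot2^{b_1+\cdots+b_i}}{J2^{i-1}\log2}\le\frac{12\Sigma}J\le\frac12.
\]
The number $U(\ell)$ of isolated sets therefore has mean at least $2^{m-1}$.

For isolated $I$, put $u=k-\ell_I$ and $u'=n-1-L-u$. Both exceed $k/2$. Consider permutations made of one fixed point, cycles of lengths $\ell_1,\ldots,\ell_m,u$, and a permutation of the last $u'$ points with no cycle shorter than $\min(u',k+1)$. By \eqref{eq:generating}, the two characters are, up to sign, the coefficients of $z^k$ in
\[
 (1-z^2)(1+z^u)(1+z^{u'})\prod_j(1+z^{\ell_j}),\qquad
 (1-z^u)(1-z^{u'})\prod_j(1-z^{\ell_j}).
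\]
A term of degree $k$ uses exactly one of $z^u,z^{u'}$. Let $e\in\{0,2\}$ be the degree it takes from $1-z^2$, with $e=0$ in the second product. If it uses $z^u$ and the lengths indexed by $I'$, then $\ell_I-\ell_{I'}=e$. This holds exactly when $I'=I$ and $e=0$. If it uses $z^{u'}$ and the lengths outside $I'$, then $\ell_I-\ell_{I'}=2k-n+1-e$. Since $n\ge2k$, this forces $I'=I$, $e=0$ and $n=2k+1$. In that case the two terms have the same sign, because $m$ is even. Thus both characters are nonzero.

It remains to count these permutations. For $1\le j\le N$, a proportion at least $1/(2j)$ of $S_N$ has no cycle shorter than $j$ \cite[Lemma~2.3]{EFG}. So the last $u'$ points contribute a factor of at least $1/(2k+2)$, and the $u$-cycle contributes $1/u\ge1/k$. Distinct isolated sets give distinct $u$. A constructed permutation determines the multiset $\{\ell_j\}$, and allows at most two choices of the $u$-cycle. A multiset with multiplicities $c_\ell$ arises from $\prod b_i!/\prod c_\ell!$ tuples. Cauchy's formula for class sizes and Lemma~\ref{lem:boxes} now give
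\[
 v(\lambda)\gg\frac1{k^2}\sum_{b\text{ good}}\frac1{b_1!\cdots b_m!}\sum_\ell\frac{U(\ell)}{\ell_1\cdots\ell_m}
 \ge\frac{2^{m-1}(\log2)^m}{k^2}\cdot\frac{m^m}{m!}\cdot\frac1{2m}.
\]
By Stirling's formula, the right side is $\gg k^{-2}\,2^{(2-\delta)m}m^{-3/2}$. Since $2^m\asymp k$, this is $\gg\phi(k)$.
\end{proof}

Combining the two parts of the statistic gives a sharp estimate with no centering.

\begin{corollary}\label{cor:uncentered}
For an irreducible representation of level $k\ge1$,
\[
 \sup_A\,\tv\bigl(T,\sqrt{1-s^2}\,G\bigr)\ll\phi(k).
\]
For hooks and two-row diagrams, the supremum is $\asymp\phi(k)$.
\end{corollary}

\begin{proof}
We have $T=X$ outside an event of probability $v(\lambda)\ll\phi(k)$. Since $t(\rho)=0$, Theorem~\ref{thm:rate} gives $\Delta(\rho)\ll1/n\ll\phi(k)$. For $A=I$ the distance is exactly $v(\lambda)$, so Theorem~\ref{thm:lower} gives the second assertion.
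\end{proof}

\section{All limiting character laws}\label{sec:laws}

Theorem~\ref{thm:upper} supplies the limit whenever the level tends to infinity. To obtain a converse, we must show that two different fixed tails cannot give the same law.

We first arrange $q_\mu$ by its dependence on the number of fixed points. In the symmetric-function notation of \cite{Macdonald}, the classical formula \cite[Example~I.7.14]{Macdonald} is
\[
 q_\mu(x)=\sum_{\mu/\nu\text{ vertical strip}}(-1)^{|\mu/\nu|}\Bigl\langle s_\nu,\prod_j(1+p_j)^{x_j}\Bigr\rangle
 =\Bigl\langle s_\mu,\prod_j(1+p_j)^{x_j}e^{-p_j/j}\Bigr\rangle.
\]
The second equality uses Pieri's rule and $\sum_r(-1)^re_r=\exp(-\sum_jp_j/j)$. Let $c_m(x;a)=[u^m](1+u)^xe^{-au}$. This polynomial in $x$ has leading term $x^m/m!$, and $c_1(x;a)=x-a$. For $\mu\vdash k$ and $x'=(x_2,x_3,\ldots)$, expanding in power sums gives
\begin{equation}\label{eq:charlier}
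\begin{aligned}
 q_\mu(x)&=f^\mu c_k(x_1;1)+\sum_{r=2}^kV_r^\mu(x')\,c_{k-r}(x_1;1),\\
 V_r^\mu(x')&=\sum_{\alpha\vdash r,\ m_1(\alpha)=0}\chi^\mu(\alpha,1^{k-r})\prod_{j\ge2}c_{m_j(\alpha)}(x_j;1/j).
\end{aligned}
\end{equation}
Here $m_j(\alpha)$ counts the parts equal to $j$. Note that $V_r^\mu$ has degree at most $r/2$.

Put $P'=(P_2,P_3,\ldots)$, and regard $q_\mu(\cdot,P')$ as a random polynomial in one variable. Its law can be read from the large values of $q_\mu(P)$.

\begin{lemma}\label{lem:tail}
Let $\nu\vdash k\ge1$, and let $g$ be a real polynomial with $|g(m)|\ge f^\nu c_k(m;1)-O_{g,\nu}(m^{k-2})$ as $m\to\infty$. Then
\[
 \frac{\Pp(q_\nu(P)=g(m))}{\Pp(P_1=m)}\longrightarrow\Pp\bigl(q_\nu(\cdot,P')=g\bigr).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $g$ and $\nu$. Two distinct polynomials differ at all large integers. By bounded convergence, the event $P_1=m$ therefore contributes the stated limit. The event $P_1>m$ contributes $o(1)$.

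Suppose that $P_1=m-j$ with $1\le j\le m$, and that $q_\nu(P)=g(m)$. For large $m$,
\[
 c_k(m;1)-|c_k(m-j;1)|\gg jm^{k-1}.
\]
This follows from the mean value theorem when $j\le m/2$, and from the leading term otherwise. Put $Y=1+P_2+\cdots+P_k$. By \eqref{eq:charlier}, we must have $Y^{r/2}m^{k-r}\gg jm^{k-1}$ for some $2\le r\le k$. Thus $(Y/m^2)^{r/2}\ge cj/m$ for a constant $0<c\le1$. Since $cj/m\le1$ and $r\ge2$, this implies $Y\ge cjm$. Now $Y$ is independent of $P_1$, $\Pp(Y\ge y)\ll e^{-y}$, and $\Pp(P_1=m-j)\le m^j\Pp(P_1=m)$. The event $P_1<m$ therefore contributes $O(\sum_{j\ge1}m^je^{-cjm})=o(1)$.
\end{proof}

\begin{proposition}\label{prop:distinct}
As $\mu$ ranges over all partitions, the laws of $0$, $q_\mu(P)$ and $\varepsilon q_\mu(P)$ are pairwise distinct.
\end{proposition}

\begin{proof}
The empty partition gives $1$ and $\varepsilon$, while nonempty partitions give unbounded variables. So suppose that $\varepsilon^aq_\mu(P)$ and $\varepsilon^bq_\nu(P)$ have the same law, with $\mu,\nu$ nonempty and $a,b\in\{0,1\}$. We may assume $(|\mu|,f^\mu)\ge(|\nu|,f^\nu)$ lexicographically.

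Let $g$ be a possible value of $\varepsilon^aq_\mu(\cdot,P')$. By \eqref{eq:charlier}, Lemma~\ref{lem:tail} applies to $g$ and $-g$, for both $\mu$ and $\nu$. Averaging over $\varepsilon$ gives
\[
 \Pp\bigl(\varepsilon^aq_\mu(\cdot,P')=g\bigr)=\Pp\bigl(\varepsilon^bq_\nu(\cdot,P')=g\bigr).
\]
The left sides sum to one, so the two random polynomials have the same law. Their leading terms give $a=b$, $|\mu|=|\nu|=k$ and $f^\mu=f^\nu$. Multiply by the sign of the leading coefficient and expand in the basis $c_j(\cdot\,;1)$. We find that $V_r^\mu(P')$ and $V_r^\nu(P')$ have the same law for each $r$.

We show by induction on $r$ that $\chi^\mu=\chi^\nu$ on permutations moving at most $r$ points. This holds for $r=1$. Let $2\le r\le k$, and first let $\alpha\vdash r$ have at least two parts, none equal to $1$. In the group algebra of $S_k$, multiply the class sums of the cycles of lengths $\alpha_1,\alpha_2,\ldots$. The result is a positive multiple of the class sum of type $(\alpha,1^{k-r})$, plus class sums moving fewer than $r$ points. Normalized irreducible characters are multiplicative on the center, so the induction hypothesis gives equality at $(\alpha,1^{k-r})$.

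Only the $r$-cycle remains. By what we have just shown,
\[
 V_r^\mu(P')=\chi^\mu(r,1^{k-r})(P_r-1/r)+U,\qquad
 V_r^\nu(P')=\chi^\nu(r,1^{k-r})(P_r-1/r)+U,
\]
with the same $U$, independent of $P_r$. The third cumulants of these variables differ by $(\chi^\mu(r,1^{k-r})^3-\chi^\nu(r,1^{k-r})^3)/r$, which must vanish. This completes the induction, and hence $\mu=\nu$.
\end{proof}

\begin{theorem}[Irreducible limits]\label{thm:classification}
The sequence $\chi^{\lambda_n}(\sigma_n)$ converges in distribution if and only if one of the conditions in \eqref{eq:alternatives} holds, and its limit is the one listed there. If $f^{\lambda_n}\to\infty$, the same conditions characterize convergence in distribution of $T_n$ for any single test sequence with $s_n\to s\ne0$.
\end{theorem}

\begin{proof}
The first two limits are \cite[Proposition~3.6]{Guo}, and the third follows from Theorem~\ref{thm:upper}.

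Conversely, there are only finitely many tails of bounded size. So every subsequence of $(\lambda_n)$ has a further subsequence satisfying one of the conditions. If the characters converge, Proposition~\ref{prop:distinct} shows that it is always the same condition, with the same $\mu$. That condition must then hold for the whole sequence.

For the last assertion, apply \eqref{eq:transfer} along these subsequences. A Gaussian characteristic function has no zeros, so for $s\ne0$ the law of $s\Xi+\sqrt{1-s^2}\,G$ determines that of $\Xi$. The same argument therefore applies.
\end{proof}

\begin{remark}
By a union bound, adding a representation does not change a character limit if $\sum\phi(k(\lambda))\to0$, where the sum is over its distinct constituents. Their multiplicities are arbitrary. In particular, if $r(\rho_n)$ is bounded, every subsequential limit is a finite sum $\sum a_\mu q_\mu(P)+\varepsilon\sum b_\mu q_\mu(P)$ with nonnegative integer coefficients. The list of laws in \cite[Theorem~C]{Guo} is thus complete for boundedly many summands.
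\end{remark}

With many summands the answer is quite different, because the character can depend on the long cycles. Let $L(\sigma)$ be the longest cycle length. Let $\mathcal G_n$ be the set of permutations that have at most $n^{1/3}$ cycles and have no two distinct cycles whose lengths $\ell',\ell$ satisfy $\ell'\mid\ell$ and $\ell'\ge n^{1/3}/2$. First moments give
\[
 \Pp(\sigma\notin\mathcal G_n)\le\frac{1+\log n}{n^{1/3}}+\sum_{\ell'\ge n^{1/3}/2}\ \sum_{j\le n}\frac1{j\ell'^2}\longrightarrow0.
\]
On $\mathcal G_n$ we have $L\ge n^{2/3}$. The next proof uses the classical principle that congruences modulo primes determine which classes the character ring can separate; compare \cite[Section~11.4]{Serre}.

\begin{lemma}\label{lem:interpolation}
Every integer-valued function of $L$ agrees on $\mathcal G_n$ with a virtual character of $S_n$.
\end{lemma}

\begin{proof}
For $x\in S_n$, put $\Phi_x(z)=\prod_c(1-z^{|c|})$. Up to sign, its coefficients are the characters of the exterior powers of the permutation representation. Let $x,y\in\mathcal G_n$ with $L(x)>L(y)$. We claim that $\Phi_x\not\equiv\Phi_y\pmod p$ for every prime $p$.

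Suppose otherwise. For $m$ prime to $p$, let $N_m(x)$ count the points in cycles of $x$ with lengths of the form $mp^i$. Then
\[
 \Phi_x(z)\equiv\prod_{p\nmid m}(1-z^m)^{N_m(x)/m}\pmod p.
\]
We must have $N_m(x)=N_m(y)$ for all $m$. Indeed, at the largest $m$ where they differed, the two polynomials would vanish to different orders at a primitive $m$th root of unity in $\overline{\mathbb F}_p$.

Write $L(x)=mp^a$ with $p\nmid m$. The cycles of $y$ with lengths $mp^i$ cover at least $L(x)$ points. Each has $i<a$, and hence length at most $L(x)/2$. After we set aside a longest one, the others cover at least $n^{2/3}/2$ points. One of them therefore has length at least $n^{1/3}/2$, and its length divides that of the cycle set aside. This contradicts $y\in\mathcal G_n$ and proves the claim.

The coefficients of $\Phi_x-\Phi_y$ thus have greatest common divisor one whenever $x,y\in\mathcal G_n$ and $L(x)\ne L(y)$. Taking an integer combination and subtracting a constant, we get a virtual character $\psi_{xy}$ with $\psi_{xy}(x)=1$ and $\psi_{xy}(y)=0$. With products over $\mathcal G_n$, the virtual character
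\[
 1-\prod_{x:\,L(x)=\ell}\Bigl(1-\prod_{y:\,L(y)\ne\ell}\psi_{xy}\Bigr)
\]
is the indicator of $\{L=\ell\}$ on $\mathcal G_n$. Integer combinations of these indicators give the lemma.
\end{proof}

\begin{theorem}[Reducible limits]\label{thm:all-laws}
A probability law is the limit of $\chi_n(\sigma_n)$ for some real representations with $d_n\to\infty$ if and only if it is supported on $\Z$.
\end{theorem}

\begin{proof}
Characters of $S_n$ are integer-valued, which gives necessity.

Conversely, let $F^{-1}:(0,1)\to\Z$ be the quantile function of the given law, and let $F_n$ be the distribution function of $L(\sigma_n)$. Since $\Pp(L=\ell)\le1/\ell$ and $\Pp(L<n^{2/3})\to0$, the largest atom of $L(\sigma_n)$ tends to zero. Hence $U_n=\frac n{n+1}F_n(L(\sigma_n))\in(0,1)$ converges to the uniform law. The function $F^{-1}$ is continuous outside a countable set, so $F^{-1}(U_n)$ converges to the given law.

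By Lemma~\ref{lem:interpolation}, $F^{-1}(U_n)$ agrees with a virtual character on $\mathcal G_n$. Add a multiple of the regular character large enough to make every multiplicity positive and the dimension at least $n$. This changes only the value at the identity, and gives the character of a real representation with the required limit.
\end{proof}

We end with some examples. For permutation matrices with $n\ge4$, we have $r(\rho)=2$ and $r(\rho\otimes\rho)=7$. The centered fluctuation in Tsou's theorem therefore has worst-case error of order $1/n$. For the regular representation, $r(\rho)=\sum_\lambda f^\lambda$ counts the solutions of $g^2=1$, and $\rho\otimes\rho$ consists of $n!$ copies of $\rho$. Thus $\Delta(\rho)\asymp\Pp(\sigma^2=1)$.

For the diagrams $(n-k_n,k_n)$ and $(n-k_n,1^{k_n})$ with $k_n\le n/2$ and $k_n/n\to c>0$, left open in \cite{Guo}, the character tends to zero and $T_n\dto N(0,1-s^2)$. By Corollary~\ref{cor:uncentered}, the worst-case total variation error has order $n^{-\delta}(\log n)^{-3/2}$, although the dimension grows exponentially.

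Theorem~\ref{thm:B} gives the order of the largest $v(\lambda)$ at each level $k\le n/2$. It does not give the order for every individual shape, and \eqref{eq:many-cycles} shows that $v(\lambda)$ is much smaller for squares. We also leave open whether hooks and two-row diagrams satisfy an asymptotic formula like that of \cite{GS}.

\end{document}
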